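\documentclass[11pt]{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[An Oscillation Estimate and the Sasaki-Ricci flow]{An Oscillation Estimate and Perelman's Bounds along the Sasaki-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins and He that the transverse scalar curvature, the $C^{1}$ norm of the transverse Ricci potential and the transverse diameter stay bounded along the Sasaki-Ricci flow when the basic first Chern class is positive. Testing Perelman's entropy on the functions $e^{-\lambda|h-s|}$ bounds the oscillation of a basic function $h$. We apply this bound once to a logarithm of the Ricci potential and once to the transverse distance. The proof uses no non-collapsing theorem, no heat kernel estimate, and no information about the leaf space.
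\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

A Sasaki manifold is foliated by the orbits of its Reeb field, and it is K\"ahler in the directions transverse to them. When the orbits are closed, many questions about Sasaki-Einstein metrics descend to a K\"ahler orbifold. The irregular examples of Gauntlett, Martelli, Sparks and Waldram \cite{GMSW}, which arose from the AdS/CFT correspondence, have no such quotient. One therefore wants arguments which work on the Sasaki manifold itself and are insensitive to the behaviour of the orbits.

Following Cao's work on the K\"ahler-Ricci flow \cite{Cao}, Smoczyk, Wang and Zhang \cite{SWZ} introduced the Sasaki-Ricci flow. When the basic first Chern class is positive, its normalized form is
\begin{equation}\label{SRF}
\partial_{t}g^{T}_{i\bar j}=g^{T}_{i\bar j}-R^{T}_{i\bar j}=\partial_{i}\partial_{\bar j}u,
\qquad \int_{S}e^{-u}d\mu=(4\pi)^{n},
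\end{equation}
where the basic function $u$ is the transverse Ricci potential. On a Fano manifold, Perelman bounded the scalar curvature, the Ricci potential and the diameter uniformly in time; see Sesum and Tian \cite{ST}. Collins \cite{Col} and He \cite{He} independently carried these bounds over to \eqref{SRF}. Both follow Perelman's plan: bound $u$ from below, control $u$ and $R^{T}$ by the distance, prove a non-collapsing theorem, and rule out a large diameter by selecting annuli with small volume and a doubling property. For irregular structures, Collins studies tubes around orbit closures, and He approximates by quasi-regular structures.

Other routes are known in the K\"ahler case. Collins and Sz\'ekelyhidi \cite{CS} bound $u$ independently of the diameter, with level sets of $u$ taking the place of distance spheres. Jian, Song and Tian \cite{JST} bound $u$ by a Harnack inequality, which they derive from Perelman's reduced distance and Bamler's heat kernel and volume estimates \cite{Bam}. They then obtain the diameter from non-collapsing. Recently, Jian and Song \cite{JS1,JS2} extended the curvature and diameter estimates to general finite time singularities, using in addition Bamler's compactness and structure theory. Here we show that, for the flow \eqref{SRF}, the geometric part of these arguments can be replaced by the integration of one ordinary differential inequality. Regular and irregular structures are treated at once.

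Conventions are fixed in \S 2, and the evolution equations are derived in \S 3. In \S 4 we prove the monotonicity of the entropy, and record it as a logarithmic Sobolev inequality. In \S 5 we deduce the estimate on which the paper rests.

\begin{Theorem}\label{osc thm}
Let $g(t)$ solve \eqref{SRF} on a compact, connected Sasaki manifold $S$. There is a constant $C_{0}$, depending only on $g(0)$, with the following property. If $h$ is a basic Lipschitz function, and at some time $t\geq 0$
\begin{equation}\label{osc hyp}
|\nabla h|^{2}+|\langle\nabla h,\nabla u\rangle|\leq L\quad\text{almost everywhere},
\end{equation}
then $\max_{S}h-\min_{S}h\leq C_{0}e^{L}$.
\end{Theorem}

No upper bound on the curvature is assumed. In \S 6 we take $h=\log(u-\min u+1)$, and then $h=d^{T}(x,\cdot)$, and arrive at the main theorem of \cite{Col}.

\begin{Theorem}[{\cite[Theorem 1.3]{Col}; see also \cite{He}}]\label{main thm}
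Let $S$ be a compact, connected Sasaki manifold of dimension $2n+1$ with positive basic first Chern class, and let $g(t)$ be a Sasaki-Ricci flow on $S$ with transverse Ricci potential $u$. Then, for all $t\geq0$,
\begin{equation*}
\sup_{S}|R^{T}(g(t))|+\|u(t)\|_{C^{1}(S,g(t))}+\operatorname{diam}^{T}(S,g(t))<C,
\end{equation*}
where $C$ depends only on $g(0)$.
\end{Theorem}

Apart from the existence of the flow, we quote only textbook facts: local Sasakian and K\"ahler geometry, the theory of linear parabolic equations on a closed manifold, and the Sobolev inequality of the one metric $g(0)$. With the words ``basic'' and ``transverse'' deleted, the same text proves Perelman's estimates on a Fano manifold.

\begin{remark}
Several ingredients are known, and we reprove them so that the whole argument can be read here. The entropy formula in \S 4 is Perelman's \cite{Per}, and its transverse form is due to \cite{Col,He}. Its use as a uniform logarithmic Sobolev inequality goes back to Ye \cite{Ye} and Zhang \cite{Zh}, and to Collins \cite{Col2} in the Sasaki case. The two maximum principle arguments in \S 6 are shortened versions of Perelman's \cite{ST}. The normalization $\min v=1$, the auxiliary function $v$ of Proposition~\ref{grad prop}, and the idea of bounding the range of $\log v$ by the total volume come from \cite{JST}, which together with \cite{CS} is the closest earlier work. The differential inequality in \S 5 is Herbst's argument (see \cite{Led}), and diameter bounds from Sobolev-type inequalities are familiar from the work of Bakry and Ledoux \cite{BL}. Our contribution is Theorem~\ref{osc thm}, which combines Herbst's argument with Perelman's integration by parts of $R^{T}=n-\Delta u$, and the observation that it controls both the potential and the diameter.
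\end{remark}

\section{Background}

The facts recalled in this section can be found in \cite{BG}. Throughout, $S$ is compact and connected, of dimension $2n+1\geq3$.

\subsection{The Transverse K\"ahler structure}
A Sasaki metric has the form $g=\eta\otimes\eta+g^{T}$, where the contact form $\eta$ is dual to the Reeb field $\xi$, a Killing field of unit length. Near each point there are coordinates $(x,z^{1},\dots,z^{n})$ in which $\xi=\partial_{x}$ and $g^{T}$ is the pull-back of a K\"ahler metric $g^{T}_{i\bar j}(z)=g^{T}(\partial_{i},\partial_{\bar j})$. The projection $(x,z)\mapsto z$ is a Riemannian submersion with geodesic fibres, and the density of the Riemannian measure $d\mu$ is a constant multiple of $\det(g^{T}_{i\bar j})$. The transverse Ricci tensor $Ric^{T}$ and the transverse scalar curvature are given by
\begin{equation*}
R^{T}_{i\bar j}=-\partial_{i}\partial_{\bar j}\log\det(g^{T}_{k\bar l}),\qquad R^{T}=(g^{T})^{i\bar j}R^{T}_{i\bar j}.
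\end{equation*}

\subsection{Basic Functions and the Transverse Distance}
A function is \emph{basic} if it is invariant under the flow of $\xi$. For arbitrary functions on $S$ we put $\Delta=\frac12\Delta_{g}$ and $\langle\nabla f,\nabla h\rangle=\frac12 g(df,dh)$. Integration by parts and the maximum principle are then the usual ones on the closed manifold $(S,g)$. For basic functions, the submersion above gives
\begin{equation*}
\Delta f=(g^{T})^{i\bar j}f_{i\bar j},\qquad
\langle\nabla f,\nabla h\rangle=\operatorname{Re}\,(g^{T})^{i\bar j}f_{i}h_{\bar j},
\end{equation*}
so that local computations are those of K\"ahler geometry. We write $\nabla\nabla f$ and $\nabla\bar\nabla f$ for the $(2,0)$ and $(1,1)$ parts of the transverse Hessian.

\begin{definition}
The transverse distance $d^{T}(x,y)$ is the distance in $(S,g)$ between the Reeb orbits of $x$ and $y$. Its supremum over $S\times S$ is denoted by $\operatorname{diam}^{T}(S,g)$.
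\end{definition}

Since the Reeb flow acts by isometries, $d^{T}(x,y)$ is also the distance from the point $y$ to the orbit of $x$. Hence $d^{T}(x,\cdot)$ is basic and $1$-Lipschitz, and vanishes at $x$. We need nothing else about it.

\section{The Sasaki-Ricci flow and its Evolution Equations}

As in \cite{SWZ,Col}, the Sasaki-Ricci flow is the equation $\partial_{t}g^{T}=\kappa g^{T}-Ric^{T}$, started at a metric whose transverse Ricci form lies in $\kappa$ times the basic class of its transverse K\"ahler form. In our case $\kappa>0$. Replacing $(\xi,\eta,g^{T},t)$ by $(\xi/\kappa,\kappa\eta,\kappa g^{T},\kappa t)$ affects only the constant in Theorem~\ref{main thm}, so we take $\kappa=1$. The transverse $\partial\bar\partial$-lemma \cite{ElK} then provides the potential $u$ in \eqref{SRF}.

By \cite{SWZ}, the solution exists for all $t\geq0$. It is a smooth family of Sasaki metrics with fixed Reeb field and fixed transverse holomorphic coordinates, and $g^{T}_{i\bar j}(t)=g^{T}_{i\bar j}(0)+\phi_{i\bar j}$, where the basic function $\phi$ solves
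\begin{equation*}
\dot\phi=\log\frac{\det(g^{T}_{i\bar j}(0)+\phi_{i\bar j})}{\det (g^{T}_{i\bar j}(0))}+\phi+u(0),\qquad\phi(0)=0.
\end{equation*}
In particular, $u-\dot\phi$ depends only on $t$. Put $\Box=\partial_{t}-\Delta$. Differentiating the last equation and taking the trace of \eqref{SRF}, we find
\begin{equation}\label{potential}
\Box\dot\phi=\dot\phi,\qquad \Delta u=n-R^{T},\qquad\partial_{t}\,d\mu=(n-R^{T})\,d\mu.
\end{equation}
It follows that the volume $V=\int_{S}d\mu$ is constant.

\begin{Lemma}\label{evol lemma}
For every smooth, time dependent, basic function $f$,
\begin{align}
\Box|\nabla f|^{2}&=2\langle\nabla f,\nabla\Box f\rangle-|\nabla f|^{2}-|\nabla\nabla f|^{2}-|\nabla\bar\nabla f|^{2},\label{evol grad}\\
\Box\Delta f&=\Delta\Box f-\Delta f+\langle Ric^{T},\nabla\bar\nabla f\rangle.\label{evol lap}
\end{align}
Moreover,
\begin{equation}\label{evol R}
\Box R^{T}=|Ric^{T}|^{2}-R^{T}=|\nabla\bar\nabla u|^{2}+R^{T}-n.
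\end{equation}
\end{Lemma}
\begin{proof}
The inverse metric satisfies $\partial_{t}(g^{T})^{i\bar j}=(R^{T})^{i\bar j}-(g^{T})^{i\bar j}$. This gives \eqref{evol lap}. It also gives \eqref{evol grad} when combined with the Bochner formula
\begin{equation*}
\Delta|\nabla f|^{2}=2\langle\nabla f,\nabla\Delta f\rangle+|\nabla\nabla f|^{2}+|\nabla\bar\nabla f|^{2}+(R^{T})^{i\bar j}f_{i}f_{\bar j}.
\end{equation*}
For \eqref{evol R}, take $f=\dot\phi$ in \eqref{evol lap} and use \eqref{SRF} and \eqref{potential}.
\end{proof}

Since $\Box(e^{t}R^{T})\geq0$, the minimum principle gives $R^{T}\geq-\max_{S}|R^{T}(0)|$. Equivalently,
\begin{equation}\label{K}
\Delta u=n-R^{T}\leq K-1,\qquad\text{where }K=n+1+\max_{S}|R^{T}(0)|.
\end{equation}

\section{The Transverse Entropy and a Logarithmic Sobolev Inequality}

\begin{definition}
For a basic Lipschitz function $f$ with $\int_{S}e^{-f}d\mu=1$, set
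\begin{equation*}
\mathcal{E}(g,f)=-\int_{S}fe^{-f}d\mu,\qquad
\mathcal{F}(g,f)=\int_{S}(R^{T}+|\nabla f|^{2})e^{-f}d\mu.
\end{equation*}
\end{definition}

\begin{prop}\label{LS prop}
There is a constant $B$, depending only on $g(0)$, such that for every $t_{0}\geq0$, every $\tau\in(0,1]$, and every basic Lipschitz $f$ with $\int_{S}e^{-f}d\mu_{g(t_{0})}=1$,
\begin{equation}\label{LS}
\mathcal{E}(g(t_{0}),f)\leq\tau\mathcal{F}(g(t_{0}),f)-(n+1)\log\tau+B.
\end{equation}
\end{prop}

The value of the coefficient of $\log\tau$ will not matter. Allowing $n+1$ rather than $n$ lets us start from the ordinary Sobolev inequality on $S$.

\begin{proof}
We may assume that $f$ is smooth. Indeed, the heat semigroup of the fixed metric $g(t_{0})$ commutes with the Reeb flow, so it produces smooth basic functions converging to $f$ uniformly and in $W^{1,2}$. Adding constants which tend to zero restores the normalization.

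\smallskip
\emph{Step 1: the case $t_{0}=0$.} The exponent $2+\frac2n$ is below the critical Sobolev exponent in dimension $2n+1$. Thus $\|\psi\|^{2}_{2+2/n}\leq C_{S}\int_{S}(4|\nabla\psi|^{2}+\psi^{2})d\mu$ on $(S,g(0))$, for some $C_{S}$. By Jensen's inequality, this inequality with $\psi=e^{-f/2}$, and the bound $1\leq R^{T}+K$,
\begin{equation*}
\mathcal{E}\leq n\log\int_{S}e^{-f/n}e^{-f}d\mu=(n+1)\log\|\psi\|^{2}_{2+2/n}\leq(n+1)\log\big(C_{S}(\mathcal{F}+K)\big).
\end{equation*}
Using $\log y\leq y$ with $y=\tau(\mathcal{F}+K)/(n+1)$, we obtain \eqref{LS} at time $0$, with
\[
B=K+(n+1)\log\big((n+1)C_{S}\big).
\]

\smallskip
\emph{Step 2: the evolution of $\mathcal{E}$ and $\mathcal{F}$.} Let $t_{0}>0$. The problem
\begin{equation*}
\partial_{t}\rho=-\Delta\rho+(R^{T}-n)\rho,\qquad\rho(t_{0})=e^{-f},
\end{equation*}
is linear and parabolic on $S$ in the variable $t_{0}-t$, so it has a unique smooth, positive solution on $[0,t_{0}]$. The Reeb flow preserves the equation and the data, so $\rho$ is basic by uniqueness. Write $\rho=e^{-f(t)}$ and $d\nu=\rho\,d\mu$. For smooth $\psi$, integration by parts and \eqref{potential} give
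\begin{equation}\label{duality}
\frac{d}{dt}\int_{S}\psi\,d\nu=\int_{S}\Box\psi\,d\nu,\qquad
\int_{S}\Delta\psi\,d\nu=\int_{S}\langle\nabla f,\nabla\psi\rangle\,d\nu.
\end{equation}
In particular, $\nu$ has mass one at all times. Put $P=R^{T}+2\Delta f-|\nabla f|^{2}$. The equation for $\rho$ reads $\Box f=n-P$, and so \eqref{duality} yields
\begin{equation}\label{E dot}
\mathcal{F}=\int_{S}P\,d\nu=\int_{S}(R^{T}+\Delta f)\,d\nu,\qquad\dot{\mathcal{E}}=\mathcal{F}-n.
\end{equation}
The three identities of Lemma~\ref{evol lemma} combine to give
\begin{equation*}
\Box P=|Ric^{T}+\nabla\bar\nabla f|^{2}+|\nabla\nabla f|^{2}-P-2\big(\Delta P-\langle\nabla f,\nabla P\rangle\big).
\end{equation*}
The last term has integral zero against $\nu$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation}\label{F dot}
\dot{\mathcal{F}}\geq\frac1n\int_{S}(R^{T}+\Delta f)^{2}d\nu-\mathcal{F}\geq\frac{\mathcal{F}^{2}}{n}-\mathcal{F}.
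\end{equation}

\smallskip
\emph{Step 3: monotonicity.} Let $\sigma(t)=1-(1-\tau)e^{t-t_{0}}$. Then $\dot\sigma=\sigma-1$ and $\tau=\sigma(t_{0})\leq\sigma(0)\leq1$. Up to an additive constant, Perelman's entropy is $\mathcal{W}=\sigma\mathcal{F}-\mathcal{E}-n\log\sigma$. By \eqref{E dot} and \eqref{F dot},
\begin{equation*}
\dot{\mathcal{W}}\geq\frac{\sigma\mathcal{F}^{2}}{n}-2\mathcal{F}+\frac{n}{\sigma}=\frac{(\sigma\mathcal{F}-n)^{2}}{n\sigma}\geq0.
\end{equation*}
Step 1, applied at the scale $\sigma(0)$, now gives
\begin{equation*}
\mathcal{W}(t_{0})\geq\mathcal{W}(0)\geq\log\sigma(0)-B\geq\log\tau-B,
\end{equation*}
which is \eqref{LS}.
\end{proof}

\section{The Oscillation Estimate}

Time is fixed in this section. We show that a definite amount of volume lies near each level of $h$. As the total volume is $V$, the range of $h$ cannot be long.

\begin{proof}[Proof of Theorem~\ref{osc thm}]
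Fix $s\in[\min h,\max h]$. For $\lambda\geq1$ define
\begin{equation*}
Z(\lambda)=\int_{S}e^{-\lambda|h-s|}d\mu,\qquad f=\lambda|h-s|+\log Z(\lambda).
\end{equation*}
Then $f$ is basic and Lipschitz, $\int_{S}e^{-f}d\mu=1$, and $\nabla f=\pm\lambda\nabla h$ almost everywhere. We substitute $R^{T}=n-\Delta u$ in $\mathcal{F}$, integrate by parts and use \eqref{osc hyp}:
\begin{equation*}
\mathcal{F}=n+\int_{S}\big(|\nabla f|^{2}-\langle\nabla f,\nabla u\rangle\big)e^{-f}d\mu\leq n+\lambda^{2}L.
\end{equation*}
On the other hand, $\mathcal{E}=\lambda Z'/Z-\log Z$. Proposition~\ref{LS prop} with $\tau=\lambda^{-2}$ therefore gives
\begin{equation}\label{Herbst}
\frac{d}{d\lambda}\left(\frac{\log Z}{\lambda}\right)=\frac{\mathcal{E}}{\lambda^{2}}\leq\frac{n+L+B+2(n+1)\log\lambda}{\lambda^{2}}.
\end{equation}

Since $S$ is connected, $h$ takes the value $s$. For each $\epsilon>0$ the open set $\{|h-s|<\epsilon\}$ thus has positive measure, and
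\begin{equation*}
e^{-\lambda\epsilon}\,\mu\{|h-s|<\epsilon\}\leq Z(\lambda)\leq V.
\end{equation*}
Hence $\lambda^{-1}\log Z(\lambda)\to0$ as $\lambda\to\infty$; no uniformity is needed in this limit. Both $\lambda^{-2}$ and $\lambda^{-2}\log\lambda$ have integral one over $[1,\infty)$. Integrating \eqref{Herbst} over this interval, we get $-\log Z(1)\leq L+B+3n+2$, that is,
\begin{equation*}
\int_{S}e^{-|h-s|}d\mu\geq e^{-(L+B+3n+2)}.
\end{equation*}
Finally, we integrate over $s\in[\min h,\max h]$:
\begin{equation*}
(\max h-\min h)\,e^{-(L+B+3n+2)}\leq\int_{S}\int_{\mathbb{R}}e^{-|h-s|}\,ds\,d\mu=2V.
\end{equation*}
The theorem follows, with $C_{0}=2Ve^{B+3n+2}$.
\end{proof}

\section{Uniform Bounds for the Potential, the Diameter and the Curvature}

One pointwise estimate is needed to verify \eqref{osc hyp}.

\begin{prop}\label{grad prop}
Let $A=\max\{2K,\ \max_{S}|\nabla u|^{2}(0)\}$. At every time $t_{0}\geq0$,
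\begin{equation*}
|\nabla u|^{2}\leq A\,\big(u-\min_{S}u+1\big).
\end{equation*}
\end{prop}
\begin{proof}
Let $v=\dot\phi+K+ce^{t}$, with the constant $c$ chosen so that $\min_{S}v(t_{0})=1$. Then $v-u$ depends only on $t$, and $v=u-\min_{S}u+1$ at time $t_{0}$. By \eqref{potential} and \eqref{K},
\begin{equation*}
\Box v=v-K,\qquad\partial_{t}v=\Delta u+v-K\leq v-1.
\end{equation*}
At each point of $S$ the function $e^{-t}(v-1)$ is thus nonincreasing in $t$, and so $v\geq1$ on $S\times[0,t_{0}]$.

On this set put $w=\sqrt v$ and $G=|\nabla w|^{2}=|\nabla u|^{2}/(4v)$. From $\Box v=2w\Box w-2G$ we get
\begin{equation*}
\Box w=\frac w2+\frac{2G-K}{2w},
\end{equation*}
and then \eqref{evol grad} gives
\begin{equation*}
\Box G\leq2\langle\nabla w,\nabla\Box w\rangle-G=\frac{2\langle\nabla w,\nabla G\rangle}{w}+\frac{G(K-2G)}{w^{2}}.
\end{equation*}
Consider a maximum point of $G$ on $S\times[0,t_{0}]$. If it occurs at a positive time, then $\Box G\geq0$ and $\nabla G=0$ there, which forces $G\leq K/2$. If it occurs at time $0$, then $G\leq\frac14\max_{S}|\nabla u|^{2}(0)$, because $v\geq1$. In both cases $4G\leq A$ on all of $S\times[0,t_{0}]$. At time $t_{0}$ this is the claim.
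\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
\emph{Step 1: the potential.} Fix a time, and let $v=u-\min_{S}u+1$ and $h=\log v$. By Proposition~\ref{grad prop},
\begin{equation*}
|\nabla h|^{2}+|\langle\nabla h,\nabla u\rangle|=\frac{|\nabla u|^{2}}{v^{2}}+\frac{|\nabla u|^{2}}{v}\leq2A.
\end{equation*}
Since $\min h=0$, Theorem~\ref{osc thm} gives $v\leq C_{1}:=\exp(C_{0}e^{2A})$. The normalization in \eqref{SRF} implies that $\min u\leq\log\big(V/(4\pi)^{n}\big)\leq\max u$. Therefore
\begin{equation}\label{C1}
|u|\leq C_{1}+\big|\log\big(V/(4\pi)^{n}\big)\big|,\qquad|\nabla u|^{2}\leq AC_{1}.
\end{equation}

\smallskip
\emph{Step 2: the diameter.} For any $x\in S$, the function $h=d^{T}(x,\cdot)$ is basic and Lipschitz, with $\min h=0$ and $|\nabla h|\leq1$ almost everywhere. By \eqref{C1}, it satisfies \eqref{osc hyp} with $L=1+\sqrt{AC_{1}}$. A second application of Theorem~\ref{osc thm} gives
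\begin{equation*}
\operatorname{diam}^{T}(S,g(t))\leq C_{0}\exp\big(1+\sqrt{AC_{1}}\big).
\end{equation*}

\smallskip
\emph{Step 3: the curvature.} Let $Q=R^{T}-n+2|\nabla u|^{2}$. Taking $f=\dot\phi$ in \eqref{evol grad} shows that $\Box|\nabla u|^{2}\leq|\nabla u|^{2}-|\nabla\bar\nabla u|^{2}$. Together with \eqref{evol R}, this yields
\begin{equation*}
\Box Q\leq Q-|\nabla\bar\nabla u|^{2}\leq Q-\frac{(R^{T}-n)^{2}}{n}.
\end{equation*}
Suppose that the maximum of $Q$ on $S\times[0,t_{0}]$ is attained at a positive time. At that point,
\begin{equation*}
Q\geq\frac{(R^{T}-n)^{2}}{n}\geq2(R^{T}-n)-n=2Q-4|\nabla u|^{2}-n,
\end{equation*}
so $Q\leq n+4AC_{1}$ by \eqref{C1}. As $t_{0}$ is arbitrary,
\begin{equation*}
R^{T}-n\leq Q\leq\max\big\{\max_{S}Q(0),\ n+4AC_{1}\big\}
\end{equation*}
for all time. The lower bound for $R^{T}$ is \eqref{K}, and the proof is complete.
\end{proof}

\begin{remark}
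For the flow \eqref{SRF}, every constant above is an explicit function of $n$, $V$, $C_{S}$, $\max_{S}|R^{T}(0)|$ and $\max_{S}|\nabla u|(0)$. In the K\"ahler case this dependence was worked out by Jiang \cite{Jiang}, following Perelman's argument.
\end{remark}

\end{document}
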